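# SURVIVAL FOR A SPATIAL BRANCHING SYSTEM WITH AN ARBITRARY COMPETITION KERNEL

Claude

*Autonomous unpublished manuscript*

We consider the discrete time logistic branching random walk on $\mathbb Z^d$. Birkner and Depperschmidt proved that it survives when the mean offspring number $m$ lies in $(1,4)$ and competition is weak and acts almost entirely on-site. For $d\ge2$ we prove survival for every weak competition kernel of a given range, provided $m$ is below an explicit bound determined by the dispersal kernel. The bound is at least $d+1$ and can be arbitrarily large. Below a second explicit bound we obtain local survival and a nontrivial equilibrium. In dimension one we show, for every $m>1$, that arbitrarily weak competition can cause almost sure extinction.

**1. Introduction and main results.** A population whose members compete only weakly reaches a high density, and one expects such a population to persist. This is hard to prove when competition acts at a distance, because the system is not monotone and a crowded site can destroy its surroundings. With discrete generations, a crowded region of any size can even vanish in one step.

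We study the model of Birkner and Depperschmidt [4]. Its ingredients are a number $m>1$, a dispersal kernel $p$ and a competition kernel $\lambda$, subject to the following conditions:

(A1) $p$ is a probability on $\mathbb Z^d$ with finite support $A$ and mean zero. It is aperiodic: for each $x$, its convolution powers satisfy $p^n(x)>0$ for all large $n$.

(A2) $\lambda:\mathbb Z^d\to[0,\infty)$ satisfies $\lambda(0)>0$, and $\lambda(y)=0$ for $\|y\|_\infty>R$.

Put $\|\lambda\|=\sum_y\lambda(y)$. If $\xi_n(x)$ is the number of particles at $x$ in generation $n$, the mean number of offspring produced at $x$ is
$$f_n(x)=\xi_n(x)\Big(m-\sum_y\lambda(y)\xi_n(x+y)\Big)^+.\tag{1}$$
Given independent standard Poisson processes $N^{(y,a,n)}$, the next generation is
$$\xi_{n+1}(x)=\sum_{a\in A}N^{(x-a,a,n)}\big(p(a)f_n(x-a)\big).\tag{2}$$
We call $x$ *fertile* at time $n$ if $f_n(x)>0$, and *sterile* otherwise. The population *survives* if $\xi_n\not\equiv0$ for all $n$.

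Theorem 1 of [4] gives survival, also locally, for $m\in(1,4)$ when both $\lambda(0)$ and the ratio $\sum_{y\ne0}\lambda(y)/\lambda(0)$ are small. Remark 5 there reports simulations suggesting that neither the condition on the ratio nor $m<4$ is necessary. Etheridge [7] treated a related continuous time model under a condition tying competition to dispersal. Maillard and Penington [9] proved global survival in continuous time for general kernels, even of infinite range, with $\lambda(0)/\|\lambda\|$ bounded below. In discrete time, a branching annihilating random walk with long dispersal range survives for every supercritical offspring mean [2]. The results of [1, 3] on spreading speeds and ancestral lineages rest on block constructions like that of [4]. For (1) and (2) themselves, we know of no earlier survival result beyond the regime of [4].

Let $Q$ be the convex hull of $A$, and set
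$$m_*=\frac1{\min\{p(v):v\text{ a vertex of }Q\}},\qquad m_{**}=\frac1{\max\{p(F):F\text{ a facet of }Q\}}.$$
Let $q(m)$ be the survival probability of a Galton–Watson process with Poisson$(m)$ offspring.

THEOREM 1. *Let $d\ge2$, let $p$ satisfy* (A1), *and let $1<m<m_*$ and $R<\infty$. There is $\lambda^*=\lambda^*(m,p,R)>0$ such that, for every $\lambda$ satisfying* (A2) *with $\|\lambda\|\le\lambda^*$, the population survives with positive probability from every $\xi_0$ that has a fertile site. As $\|\lambda\|\to0$, the survival probability from one particle tends to $q(m)$, uniformly over these kernels.*

Nothing is assumed about the shape of $\lambda$, not even a lower bound on $\lambda(0)/\|\lambda\|$. Since $m_*$ is at least the number of vertices of $Q$, we obtain the following.

COROLLARY 2. *Suppose that $d\ge3$, or that $d=2$ and $Q$ is not a triangle (for instance, $p$ is symmetric). Then Theorem 1 applies to every $m\in(1,4)$.*

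The next result extends the local statement of [4] to arbitrary kernels.

THEOREM 3. *If in Theorem 1 we have $m<m_{**}$, then $\lambda^*$ can be chosen so that, for every $\xi_0$, almost surely on survival,*
$$\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mathbf 1_{\{\xi_n(x)>0\}}>0\qquad\text{for all }x\in\mathbb Z^d.\tag{3}$$
*Moreover, there is a translation invariant stationary distribution giving no mass to the empty configuration.*

For example, if $p$ is uniform on $\{-k,\dots,k\}^d$, then $m_*=(2k+1)^d$ and $m_{**}=2k+1$.

It is natural to expect Corollary 2 to hold in every dimension. This is false.

THEOREM 4. *Let $d=1$. For every $m>1$ there is a symmetric $p$ satisfying* (A1), *and there are kernels $\lambda$ satisfying* (A2) *with $R=200$ and $\|\lambda\|$ arbitrarily small, for which the population dies out almost surely from every finite initial configuration.*

The proof of Theorem 1 makes no attempt to control the crowded regions. If the population dies out, then $\log\xi_n(x)$ plus any linear function of $(x,n)$ has a maximum over the crowded space-time points. For suitable linear functions, even a local maximum requires an unlikely fluctuation. A multiscale argument then shows that a maximum on a large scale forces two distant maxima on a smaller scale. This second step tilts the linear function, which is possible only for $d\ge2$.

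Some ingredients are borrowed. Comparison with the linear system where the density is small is central to [8, 9]. The slowing down of a front confined to a strip goes back to Brunet and Derrida [5]. Our penalized maxima are a discrete form of Ekeland's variational principle [6].

REMARK 5. (i) We do not know whether $m_*$ and $m_{**}$ are optimal. Within $m\in(1,4)$ and $d\ge2$, global survival for arbitrary kernels remains open only when $Q$ is a triangle and $3\le m_*\le m$. For nearly on-site kernels, [4] gives local survival for all $m\in(1,4)$, which Theorem 3 does not cover if $m_{**}<4$.

(ii) For $m\le3$, the kernel $p$ of Theorem 4 has $m<m_*$, so Theorem 1 also fails for $d=1$. In these examples $\lambda(0)/\|\lambda\|$ is very small. We do not settle the one-dimensional problem for small multiples of a fixed kernel.

(iii) We make no claim about uniqueness of the equilibrium in Theorem 3.

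Theorems 1, 3 and 4 are proved in Sections 2, 3 and 4, respectively. Throughout, $c$ and $C$ are positive constants that may change from line to line. We write $\xi(z)=\xi_n(x)$ for $z=(x,n)$, and $B(z,r)$ for the Euclidean ball in $\mathbb Z^{d+1}$. A family of events indexed by a large parameter is *negligible* if its probabilities decay faster than every power of the parameter, uniformly in $\xi_0$.

We use two simple facts repeatedly. First, an occupied point has an *ancestral line*, that is, a path of fertile sites with steps in $A$ leading to it from time $0$. Second, $f_n(x)\le m^2/(4\lambda(0))$, and $f_n(x)$ can take only finitely many values. This gives the following.

(FE) For each large $r$ there is $c=c(r,\lambda)>0$ with the following property. If $x$ is fertile at time $n$, then with conditional probability at least $c$, $\xi_{n+1}$ has exactly one particle within distance $r$ of $x$, at any prescribed point of $x+A$. That point is fertile if $\lambda(0)<m$.

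**2. Survival.** Put $K=1/\max_y\lambda(y)$, and let $y_\lambda$ attain the maximum. Constants in this section do not depend on $\lambda$. Define
$$\Lambda(\theta)=\log\Big(m\sum_ap(a)e^{\theta\cdot a}\Big),\qquad H(\theta)=\Lambda(\theta)-\theta\cdot\nabla\Lambda(\theta).$$
The Hessian of $\Lambda$ is positive definite, and $\Lambda\ge\log m>0$. For $\theta\neq0$, the function $t\mapsto H(t\theta)$ has negative derivative on $(0,\infty)$. It decreases from $\log m$ to $\log(mp(F_\theta))$, where $F_\theta$ is the face of $Q$ on which $\theta\cdot x$ is maximal.

Since $m<m_*$, an open set of rays therefore meets $\{H=0\}$. Since $d\ge2$, this zero set contains a smooth compact arc $\Gamma$. If $m<m_{**}$, every ray meets it, and we take for $\Gamma$ the whole zero set, which is diffeomorphic to a sphere. In both cases, any two points of $\Gamma$ are joined in $\Gamma$ by a path of bounded length.

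For small $\varepsilon>0$ and $\theta\in\Gamma$, put $\delta=\varepsilon^2$ and
$$\psi_\theta(x,n)=\theta\cdot x-(1-\varepsilon)\Lambda(\theta)n.$$

DEFINITION 6. A point $z$ is *high* if $\xi(z)\ge\delta K$. Set $h(z)=\log\xi(z)$ at high points and $h(z)=-\infty$ elsewhere. A high point $z=(x,n)$ with $n\ge L$ is a *$(\rho,L)$-peak* if, for some $\theta\in\Gamma$,
$$h(z+y)+\psi_\theta(y)\le h(z)+\rho|y|\qquad\text{for all }y\in B(0,L).$$

PROPOSITION 7. *For each sufficiently small $\varepsilon$ there are $\rho>0$ and $L_*$ such that, for all large $K$, all $L\ge L_*$, all $z$ and all $\xi_0$,*
$$\mathbb P[z\text{ is a }(\rho,L)\text{-peak}]\le\exp\big(-\tfrac12\log^{3/2}(K\vee L)\big).$$

We first treat a bounded scale.

LEMMA 8. *For each sufficiently small $\varepsilon$ there is $L_*$ such that $\mathbb P[z\text{ is a }(1/L_*,L_*)\text{-peak}]\le Ce^{-cK}$, uniformly in $z$ and $\xi_0$.*

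PROOF. Let $F(y)$ be the mean of $\xi(y)$ given the preceding generation. For fixed $L$, the Poisson tail bounds show that, with probability at least $1-Ce^{-cK}$,
$$|\xi(y)-F(y)|\le(F(y)+K)/L\qquad\text{for all }y\in B(z,L-1).\tag{4}$$
It suffices to show that, for some $L$, (4) excludes a $(1/L,L)$-peak at $z$.

Suppose there is a counterexample for each $L$. Translate $z$ to the origin, and put $u=\xi(0)/K\ge\delta$ and $w=\xi/\xi(0)$. Let $g\in[0,1]$ be the positive part in (1), divided by $m$. Along a subsequence, $y_\lambda$ is constant and $\theta,u,w,g$ converge pointwise, with $u=\infty$ allowed. Writing $\psi=\psi_\theta$, the limits satisfy $w(0)=1$ and, on all of $\mathbb Z^{d+1}$,
$$w\le\max\{\delta/u,\,e^{1-\psi}\},\qquad w(x,n+1)=m\sum_ap(a)(gw)(x-a,n).\tag{5}$$
They also satisfy
$$g(x,n)=0\quad\text{whenever}\quad w(x+y_\lambda,n)>m/u.\tag{6}$$
We show that this is impossible. In the rest of the proof, constants do not depend on $\varepsilon$. Under $P_\theta$, let $(S_n)$ be the random walk with step distribution $mp(a)e^{\theta\cdot a-\Lambda(\theta)}$. As $H(\theta)=0$, the bounded variable $\Delta=\psi(S_1,1)$ has mean $\varepsilon\Lambda(\theta)$. Its variance is at least $c$.

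Assume first that $u<\infty$, and put $b=1+\log(u/\delta)+R\|\theta\|_1$. We claim that $w=0$ on $\{\psi>b\}$. At a point of this set, (5) gives $uw\le\delta$ throughout the competition range, so $g\ge1-C\varepsilon^2$. Let $\theta'=(1-c_1\varepsilon)\theta$, with $c_1$ small. Then $H(\theta')\ge c\varepsilon$ and $E_{\theta'}\Delta>0$. Hence, with positive $P_{\theta'}$-probability, $\psi(S_n,n)\ge0$ for all $n$ and $S_n/n\to\nabla\Lambda(\theta')$.

Suppose that $w(z_0)>0$ and $\psi(z_0)>b$. Summing (5) over these paths from $z_0$, we find that the total mass of $w$ in $\{\psi>b\}$ within distance $Cn$ of $z_0$, $n$ steps later, is at least
$$w(z_0)(1-C\varepsilon^2)^ne^{nH(\theta')-o(n)}.$$
For small $\varepsilon$ this grows exponentially, whereas (5) bounds it by $Cn^d$. The claim follows.

Consequently $W=we^\psi$ is bounded. By (5),
$$W(z)=e^{\varepsilon\Lambda(\theta)}E_\theta\big[(gW)(z-(S_1,1))\big].\tag{7}$$
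Put $l=\log(1/\varepsilon)$ and
$$\varphi(t)=2-\Big(\frac{(t-b+3l)^+}{4l}\Big)^2,\qquad M=\sup_{\psi(z)\le b}\frac{W(z)}{\varphi(\psi(z))}\in[\tfrac12,\infty).$$
Note that $1\le\varphi\le2$ on $(-\infty,b+l]$. Let $C_0$ bound $|\Delta|$. If $b-3l+C_0\le\psi(z)\le b$, then (7) gives
$$W(z)\le(1+C\varepsilon)M\big(\varphi(\psi(z))+C\varepsilon-c/l^2\big)\le(1-c'/l^2)M\varphi(\psi(z)).\tag{8}$$

Now let $\psi(z)<b-3l+C_0$, so that $\varphi(\psi(z))\ge2-C/l^2$. By (A1) there is $j=j(p,R)$ such that $z-(S_j,j)$ has two possible values of the form $y$ and $y'=y+(y_\lambda,0)$. (They coincide if $y_\lambda=0$.) If $W(y')>M$, then
$$uw(y')\ge c\,ue^{-b+3l}\ge c'/\varepsilon>m,$$
and $g(y)=0$ by (6). So $gW\le M$ at one of the two points, while $gW\le2M$ everywhere. Iterating (7) $j$ times gives
$$W(z)\le(1+C\varepsilon)(2-c)M.\tag{9}$$
For small $\varepsilon$, (8) and (9) contradict the definition of $M$.

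If $u=\infty$, then $W\le e$. With $M=\frac12\sup W$, (6) gives (9) at every $z$, again a contradiction. $\square$

LEMMA 9. *Let $\varepsilon$ be so small that $m'=m-(2R+1)^d\delta>1$.*

(a) *If $z$ is occupied, then with conditional probability at least $q(m')-o(1)$, as $K\to\infty$, there is a high point within distance $C\log K$ of $z$, at the same or a later time.*

(b) *Let $K$ be large, $z=(x,n)$ and $n\ge r\ge\sqrt K$. The probability that $z$ is occupied and $B(z,r)$ contains no high point is at most $\exp(-r^{2/3})$.*

PROOF. Until a high point appears nearby, the descendants of one particle dominate a Galton–Watson process with Poisson$(m')$ offspring. After $\lceil3\log K/\log m'\rceil$ steps, that process has at least $K^2$ members with probability $q(m')-o(1)$. They occupy $O(\log^dK)$ sites, one of which is then high. This proves (a).

For (b), note that if $z$ is occupied, then at each time $n-i$ some site within distance $Ci$ of $x$ is occupied. Apply (a) and the Markov property at $cr/\log K$ successive times, spaced $C\log K$ apart. $\square$

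PROOF OF PROPOSITION 7. Fix distinct $\theta_1,\theta_2\in\Gamma$, and let $\bar\theta$ be their midpoint. By strict convexity there is $\kappa>0$ such that, for small $\varepsilon$,
$$\tfrac12(\psi_{\theta_1}+\psi_{\theta_2})(x,n)=\bar\theta\cdot x-\bar\Lambda n\qquad\text{with }\bar\Lambda\ge\Lambda(\bar\theta)+4\kappa.\tag{10}$$
Choose $\rho\le1/(2L_*)$ small compared with $\kappa$. Set $L_k=K^{(3/2)^k}$ and $\rho_k=\rho(1+1/(k+1))$. Call a $(\rho_k,L_k)$-peak a *$k$-peak*, and let $\pi_k$ be the supremum over $z$ and $\xi_0$ of the probability that $z$ is one. By Lemma 8, it suffices to prove
$$\pi_k\le\exp(-\log^{3/2}L_k)\qquad\text{for all }k\ge0,\tag{11}$$
and that lemma also gives the case $k=0$.

Let $D=C_1L_k$, with $C_1$ large. Two given points at distance greater than $D$ are both $k$-peaks with probability at most $\pi_k^2$. If their times differ by more than $2L_k$, this follows from the Markov property. Otherwise, condition on the configuration $\lceil L_k\rceil$ steps before the earlier time. The two events then depend on disjoint families of Poisson processes.

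Suppose now that $z=(x,n)$ is a $(k+1)$-peak, and that all $k$-peaks in $B(z,L_{k+1})$ lie in $B(z,D)$. Put
$$G_\theta(y)=h(z+y)-h(z)+\psi_\theta(y)-\rho_{k+1}|y|,\qquad a=\rho_k-\rho_{k+1}.$$
Let $\mathcal A(\theta,r,s)$ be the statement that $G_\theta\le s$ on $B(0,r)$. We know $\mathcal A(\theta,L_{k+1},D)$ for some $\theta\in\Gamma$. We claim that for $r\le L_{k+1}$, $s\ge D$ and $\theta,\theta'\in\Gamma$ with $|\nabla\psi_\theta-\nabla\psi_{\theta'}|\le a/4$,
$$\mathcal A(\theta,r,s)\ \Longrightarrow\ \mathcal A(\theta',r/2,2s).\tag{12}$$

To see this, let $t=|y_0|\in[4s/a,r/2]$, and suppose that $G_\theta(y_0)\ge-at/4$. Let $y_1$ maximize $G_\theta(y)-a|y-y_0|$ over $B(y_0,t)$. Then
$$a|y_1-y_0|\le s+at/4\le at/2.$$
So $2D\le|y_1|\le3L_{k+1}/4$ and $B(y_1,L_k)\subset B(y_0,t)$. On the smaller ball, $G_\theta(y)\le G_\theta(y_1)+a|y-y_1|$. Thus $z+y_1$ is a $k$-peak, contrary to our assumption.

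It follows that $G_\theta(y)<-a|y|/4$, and hence $G_{\theta'}(y)\le0$, for $4s/a\le|y|\le r/2$. For $|y|<4s/a$ in $B(0,r/2)$ we have $G_{\theta'}(y)\le2s$. This proves (12).

Each of $\theta_1,\theta_2$ can be reached from $\theta$ by at most $C(k+1)^2$ applications of (12). For large $K$ we have $2^{C(k+1)^2}\le L_k^{0.1}$ for all $k$. Hence $\mathcal A(\theta_i,L_k^{1.4},C_1L_k^{1.1})$ holds for $i=1,2$.

Let $T=\lceil L_k^{1.3}\rceil$. By Lemma 9(b), outside an event of probability $CT^d\exp(-T^{1/3})$, every occupied point $(x-v,n-T)$ with $p^T(v)>0$ has a high point within distance $\sqrt T$ that carries at least as many particles. Average the two inequalities $\mathcal A(\theta_i,\cdot,\cdot)$ at that high point and use (10). By the choice of $\rho$,
$$\xi_{n-T}(x-v)\le\xi(z)\exp(\bar\theta\cdot v-\bar\Lambda T+2\kappa T).$$
Therefore
$$\mathbb E[\xi(z)\mid\xi_{n-T}]\le\sum_vm^Tp^T(v)\,\xi_{n-T}(x-v)\le e^{-2\kappa T}\xi(z).$$
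By Markov's inequality, this happens with $\xi(z)>0$ with probability at most $e^{-2\kappa T}$. Altogether,
$$\pi_{k+1}\le CL_{k+1}^{d+1}\pi_k^2+CT^d\exp(-T^{1/3})+e^{-2\kappa T}.$$
Since $(3/2)^{3/2}<2$, (11) follows by induction for large $K$. $\square$

PROOF OF THEOREM 1. Start from one particle. Let $\mathcal P$ be the event that there is a high point before time $L_*$, or that some $(x,n)$ with $n\ge L_*$ is a $(\rho,n)$-peak. By Markov's inequality and Proposition 7,
$$\mathbb P[\mathcal P]\le\frac CK+C\sum_{n\ge L_*}n^d\exp\big(-\tfrac12\log^{3/2}(K\vee n)\big)\longrightarrow0\qquad(K\to\infty).\tag{13}$$
If a high point occurs and the population dies out, then $h+\psi_\theta$ attains a maximum, so $\mathcal P$ occurs. By Lemma 9(a), the survival probability is therefore at least $q(m')-o(1)$. It is at most $q(m)$, and $\varepsilon$ can be taken arbitrarily small. This proves the assertion about one particle.

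If $\xi_0$ has a finite nonzero number of fertile sites, then $\xi_1$ is a single particle with positive probability. If it has infinitely many, then by (FE) so does every $\xi_n$, almost surely. $\square$

**3. Local survival.** Let $m<m_{**}$. Fix a small $\varepsilon$ and a kernel $\lambda$ with $K$ large enough for Section 2. Constants may now depend on $\lambda$. Define
$$\gamma(x)=\max_{\theta\in\mathbb R^d}\frac{\theta\cdot x}{\Lambda(\theta)}.$$
On each ray, $t/\Lambda(t\theta)$ is maximal where $H(t\theta)=0$. So for $x\ne0$ the maximum is attained on $\Gamma$. The maximizer is unique, because $\theta\cdot x-\gamma(x)\Lambda(\theta)$ is strictly concave and nonpositive. Thus $\gamma$ is convex, positively homogeneous and comparable to $|x|$. It is continuously differentiable off $0$, with gradient $\theta/\Lambda(\theta)$.

For a target site $y$, put
$$D_n(y)=\min\{\gamma(y-x):f_n(x)>0\},$$
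$$\Phi(x,n)=-\gamma(y-x)-(1-\varepsilon)n,\qquad M_n=-D_n(y)-(1-\varepsilon)n.$$
Then $D_n$ is Lipschitz in $y$, and $D_{n+1}\ge D_n-C$. Let $\ell$ be a large integer. If $z=(x,n)$ and $\gamma(y-x)\ge\ell^2$, there is $\theta\in\Gamma$ such that
$$\Lambda(\theta)\big(\Phi(z+z')-\Phi(z)\big)=\psi_\theta(z')+o(|z'|)\qquad\text{for }|z'|\le\ell,\tag{14}$$
uniformly as $\ell\to\infty$.

LEMMA 10. *If $\ell$ is large and $\ell^2\le D_0(y)<\infty$, then $\mathbb P[\max_{n\le\ell}M_n\ge M_0+c\ell]\ge c$.*

PROOF. We may assume that $D_0(y)$ is attained at the origin. Take $\theta$ from (14) with $z=0$. Using (FE), condition on $\xi_1$ having exactly one particle within distance $r$ of the origin, at a point of $A$. Here $r$ is a large constant. On $B(0,2\sqrt r)$, the process then agrees from time $1$ on with the process started from that particle alone.

Let $z^*=(x,n)$ maximize $G(z)=h(z)+\psi_\theta(z)-\rho|z|$ over the points of $B(0,\ell)$ with time at least $1$. By Lemma 9(a), $G(z^*)\ge-C$ with probability at least $q(m)/2$, where $C$ does not depend on $r$. On this event, $|z^*|<\sqrt r$ implies $\mathcal P$ for the single particle. By (13), that has probability at most $q(m)/8$.

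Suppose that $|z^*|\ge\sqrt r$. Since $f$ is bounded, we have $h(z^*)\le\log|z^*|$ except with probability tending to $0$ as $r\to\infty$. Following an ancestral line gives $\Phi(z^*)\le\Phi(0)+Cn$. Together with (14) and $G(z^*)\ge-C$, this forces $n\ge c|z^*|$. If also $|z^*|\le\ell/2$, then $z^*$ is a $(\rho,c'|z^*|)$-peak. By Proposition 7 and a union bound, the probability of this also tends to $0$ as $r\to\infty$.

So for large $r$, with conditional probability at least $q(m)/4$, we have $|z^*|>\ell/2$ and $\psi_\theta(z^*)\ge\rho\ell/2-\log\ell-C$. A parent of $z^*$ is fertile, and (14) gives the assertion. $\square$

LEMMA 11. *Let $\ell$ be large.*

(a) *If $\ell^2\le D_0(y)\le\ell^7$, then with probability at least $c$ we have $D_n(y)<\ell^2$ for some $n\le2D_0(y)$.*

(b) *For $\ell^2\le r\le\ell^7$, the following event is negligible: $D_n(y)\le r$ for all $n\le\ell^2$, and $D_n(y)\ge\ell^2$ for all $n\le3r$.*

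PROOF. Call a fertile point $z$ with time at least $2L$ *$L$-exposed* if, for some $\theta\in\Gamma$, all fertile $z'\in B(z,L)$ satisfy $\psi_\theta(z'-z)\le\rho L/8$. We first show that this event is negligible in $L$. Outside a negligible event, $\xi\le L$ on $B(z,L)$ and, by Lemma 9(b), there is a high point $z_0\in B(z,\sqrt L)$. High points have fertile parents. Hence the maximizer of
$$h(z')+\psi_\theta(z'-z)-\rho|z'-z_0|$$
over $B(z,L/2)$ lies within $L/8+C\sqrt L$ of $z$. It is therefore a $(\rho,L/4)$-peak, and Proposition 7 applies.

Now suppose that $D_t(y)\le\ell^7$ for some $t\le\ell^2$, and that $M$ gains $c\ell$ after time $t$, as in Lemma 10. Let $n\ge t$ maximize $M_n$. Then $t+c'\ell\le n\le t+2D_t(y)$ and $D_n(y)\le D_t(y)$. If $D_n(y)\ge\ell^2$, then by (14) the point attaining $M_n$ is $(c'\ell/2)$-exposed. There are only polynomially many candidates for this point. So $D_n(y)<\ell^2$ outside a negligible event.

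Part (a) follows from Lemma 10 with $t=0$. For (b), apply Lemma 10 at the times $0,\ell,\dots,(\ell-1)\ell$. All $\ell$ attempts fail with probability at most $(1-c)^\ell$. $\square$

LEMMA 12. *For $n\ge\ell^2$, the event*
$$E(n,\ell)=\{D_n(0)\le\ell^6,\text{ and }D_s(0)\ge\ell^2\text{ for all }n<s\le n+\ell^8\}$$
*is negligible, uniformly given the history up to time $t=n-\ell^2$.*

PROOF. By Lemma 11(b), applied from time $n+1$, we may assume that
$$D_s(0)>\ell^7\qquad\text{for some }s\in(n,n+\ell^2+1].\tag{15}$$
Suppose first that $D_t(y)\ge\ell^3$ for some $y$ with $|y|\le\ell^6$. Since $D$ decreases by at most $C$ per step, $D_i(y)\le C\ell^6$ for $i\in[t,n]$. For the same reason, and by (15), $D_i(y)\ge\ell^2$ for $i\in[t,s+c\ell^7]$. This is negligible by Lemma 11(b).

Otherwise, choose $\ell$ spatial balls of radius $\ell^4$ inside $\{|y|\le\ell^6\}$, with centers at least $\ell^5$ apart. For such a ball $U$, let $\Pi_U$ be the event that, at every time in $[t,t+3\ell^2]$, some site within distance $\ell^{9/2}$ of $U$ is fertile. Given $\xi_t$, these events are independent, and each contradicts (15). So it suffices to bound their probabilities below by a constant.

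Let $\tau>t$ be the first time at which $D_\tau(y)\ge\ell^3$ for some $y\in U$. If $\tau>t+3\ell^2$, then $\Pi_U$ holds. At each time in $[t,\tau)$ there are at least $c\ell$ widely separated fertile sites within distance $C\ell^3$ of $U$. By (FE), it is thus negligible that $\tau\le t+3\ell^2$ and $D_\tau(y)>C\ell^4$.

In the remaining case, Lemma 11(a) gives, with probability at least $c$, a time $i\le\tau+C\ell^4$ after $\tau$ with $D_i(y)<\ell^2$. Necessarily $i\ge\tau+c\ell^3$. The ancestral line of the corresponding site shows that $\Pi_U$ holds. $\square$

PROOF OF THEOREM 3. Let $\ell_j=\ell_0^{2^j}$ and $V_j=\{n:D_n(0)<\ell_j^2\}$. If $n\in V_{j+1}$, $n>\ell_j^2$ and $E(n,\ell_j)$ fails, then
$$V_j\cap(n,n+\ell_j^8]\ne\emptyset.\tag{16}$$
Let $\mathcal G$ be the event that
$$\#\{n\in(\ell_j^2,N]:E(n,\ell_j)\text{ occurs}\}\le\ell_j^{-40}N\qquad\text{for all }j,N.$$
Along each residue class modulo $2\ell_j^8$, Lemma 12 shows that these events are dominated by independent Bernoulli variables with negligible parameter. By the maximal inequality for averages, $\mathbb P[\mathcal G]\to1$ as $\ell_0\to\infty$, uniformly in $\xi_0$.

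Suppose the origin is fertile. By (FE), at a cost in probability depending only on $\ell_0$ and $\lambda$, we may start from a particle near the origin that is alone in a ball of radius $C\ell_0^2$. By Theorem 1, for large $\ell_0$, with probability at least $q(m)/4$ both $\mathcal G$ holds and $\ell_0^2+1\in V_1$. We work on this event.

No $E(n,\ell_j)$ occurs with $\ell_j^2<n<\ell_j^{40}$. So (16) and induction on $j$ show that $V_j$ meets every interval of length $\ell_j^8$ in $[\ell_j^5,\ell_j^{40}]$. Call $n$ *$j$-good* if $V_j$ meets $[n-2\ell_j^8,n-\ell_j^8]$. Every $n\in[\ell_j^{20},\ell_j^{40}]$ is $j$-good.

For such $n$ and $i<j$, (16) shows that if $n$ is $(i+1)$-good, then it is $i$-good, unless $E(s,\ell_i)$ occurs for some $s\in[n-2\ell_i^{16},n]$. Hence the number of $n\in[\ell_0^{20},N]$ that are not $0$-good is at most
$$\sum_i3\ell_i^{16}\ell_i^{-40}N\le N/2.$$
Thus $V_0$ has positive lower density. After each time in $V_0$, (A1) and (FE) give a fixed positive chance of occupying a given site $x$ within a bounded time. The strong law for martingales yields (3).

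We have shown that (3) has probability at least $c$ from every configuration with a fertile site. The event (3) is invariant under time shifts, and on survival there is always a fertile site. By Lévy's zero-one law, (3) holds almost surely on survival.

Finally, start from $\xi_0\equiv1$. The chain is Feller, and its laws are tight because $f$ is bounded. So a subsequence of their Cesàro averages converges to a translation invariant stationary law. By (3) and Fatou's lemma, this law charges $\{\xi(0)>0\}$. Conditioning it on $\xi\not\equiv0$ completes the proof. $\square$

**4. Extinction in one dimension.** The notation in this section is independent of Sections 2 and 3. We build a kernel for which a high density can persist only in small stationary clumps, called walls. A wall cannot be crossed, grows for a long time, and then destroys itself completely. The rest of the population becomes trapped between walls.

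Let $S=\{0,1,11,12\}$ and
$$E=\{0,\pm1,\pm10,\pm11,\pm12,\,3,\,5,\,-6,-7,-8,-9\}.$$
One checks that
$$E\cap(12+E)=S\cup\{3,5\},\qquad E\cap(12+E)\cap(3+E)\cap(5+E)=\emptyset.\tag{17}$$

Choose $0<q_1<\min\{1/(2m),1-1/m\}$. Then choose $q_0$ so that $\alpha=m(q_0+q_1)>1$, while $q_0+2q_1<1$ and $\alpha^8(1-q_1^2)<1$. In particular $q_0\ge q_1$. For a small $\eta>0$, put
$$p(0)=q_0,\qquad p(\pm12)=q_1,\qquad p(a)=\eta\quad(0<|a|<12),$$
and divide the remaining mass equally between $\pm50$. Note that $mp(50)<(m-1)/2$, which justifies Remark 5(ii).

For integers $K\le J$, define
$$\lambda=\frac mK\mathbf 1_{\mathcal D}+\frac mJ\mathbf 1_{\{60\}}+\frac m{J^2}\mathbf 1_{[-200,200]},$$
$$\mathcal D=\{y:62<|y|\le200\}\cup\{50-a:|a|\le12,\ a\notin E\}.$$
Then $\|\lambda\|=O(1/K)$. We fix $K$ and prove extinction for all large $J$. Constants may depend on $m,p,K$ but not on $J$, and $\asymp$ denotes equality up to such constant factors.

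Let $K\le h\le\log J$. Call $(y,n)$ *$h$-quiet* if
$$|N^{(y,a,n)}(t)-t|\le\eta\max\{t,h\}\qquad\text{for all }a\in A,\ t\ge0.$$
This fails with probability at most $Ce^{-ch}$. Call $y$ *strong* at time $n$ if $f_n(y)\ge2h/\eta$. A strong quiet site sends at least $K$ offspring to each of $y\pm50$. By the choice of $\mathcal D$,
$$\text{each }x\text{ with }|x-y|\le250\text{ and }x-y\notin E\text{ is then sterile at time }n+1.\tag{18}$$

DEFINITION 13. Let $C_0$ be a large constant. There is an *$h$-wall* at $s$ at time $n$ if $f_j(s),f_j(s+12)\ge C_0h$ for $n-7\le j\le n$. Its *core* is $[s,s+12]$, its *zone* is $[s-250,s+262]$, and its *mass* $M_j$ is the sum of $f_j$ over the core. A site is *$h$-bound* at time $n$ if it lies in the core of an $h$-wall present at time $n-1$. Otherwise it is *$h$-free*.

LEMMA 14. *Suppose there is an $h$-wall at $s$ at time $n$, and its core is $h$-quiet from time $n-7$ on. Then the wall persists until a time $n^*\ge n$, and its whole zone is sterile at time $n^*+1$. For $n\le j\le n^*$, the fertile sites of the zone lie in the core, and $f_j(s)\asymp f_j(s+12)\asymp M_j\le CJ$. In each step, $\min\{f_j(s),f_j(s+12)\}$ grows by a factor between $1+c$ and $C$. Finally, $M_{n^*}\ge cJ$.*

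If quietness is known only up to some time, the conclusions hold up to that time.

PROOF. Take $s=0$ and $n=7$. By (17) and (18), from time $1$ on, and for as long as $0$ and $12$ remain strong, the fertile sites of the zone lie in $S\cup\{3,5\}$. Offspring of sites outside the zone land more than $200$ away from the core. So from time $2$ on, the core evolves autonomously, and $\xi_j(x)\asymp M_{j-1}$ on it.

Let $\sigma_y=\xi_j(y+50)$, and let $\beta\le CM_{j-1}/J^2$ be the total offspring of the core divided by $J^2$. Then $f_j(x)=m\xi_j(x)g_x^+$, where
$$\begin{aligned}
g_0=g_{11}=g_{12}&=1-\beta-(\sigma_3+\sigma_5)/K,&\qquad g_1&=g_0-\sigma_{11}/J,\\
g_3&=1-\beta-(\sigma_1+\sigma_5)/K,&g_5&=1-\beta-(\sigma_1+\sigma_3)/K.
\end{aligned}$$

By (18), sites $3$ and $5$ are not strong at any time up to $6$. If site $1$ were sterile at time $3$, then $g_3\ge g_0$ at time $4$, and site $3$ would be strong. So site $1$ is fertile at time $3$, which forces $f_2(11)\le CJ$. The formulas give $M_2\asymp f_2(11)$, and therefore $\beta\le C/J$ at times $3,\dots,7$.

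The $\sigma_y$ are integers. So whenever $\beta\le C/J$, each of $g_3,g_5$ is either nonpositive or at least $1/(2K)$. For large $C_0$, each of the sites $3,5$ is then either sterile or strong. In particular, both are sterile at times $3,\dots,6$.

Suppose that $3$ and $5$ are sterile at time $j-1$ and $M_{j-1}\le CJ$. At time $j$, sites $0,11,12$ have $g=1-O(1/J)$. So their values of $f$ are comparable to $M_j$, and the smaller of $f(0),f(12)$ grows by a factor at least $(1-\eta)\alpha-O(1/J)>1+c$. Moreover $g_3=g_5$, so $3$ and $5$ are both sterile or both strong.

Let $n^*$ be the first time after $6$ at which they are strong. By (17) and (18), the zone is sterile at time $n^*+1$. If $M_j$ exceeds a large multiple of $J$ before then, site $1$ is sterile at time $j+1$, and so $n^*\le j+2$. Thus the mass stays below $CJ$, and $n^*<\infty$. If $M_{n^*-2}$ were below a small multiple of $J$, site $1$ would be strong at time $n^*-1$, making $3$ and $5$ sterile at time $n^*$. Hence $M_{n^*}\ge cJ$. $\square$

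The last two paragraphs also apply if, at some time, the fertile sites of the zone are exactly $s+S$, with comparable values of $f$ in $[C_0h,\sqrt J]$. Such a configuration thus grows into a wall.

LEMMA 15. *If $[x-500,x+500]\times[n-16,n-1]$ is $h$-quiet and $x$ is $h$-free at time $n$, then*
$$f_n(x)\le Ch+(1-c)\max\{f_{n-8}(y):|y-x|\le96,\ y\text{ is }h\text{-free at time }n-8\},$$
*where an empty maximum is $0$.*

PROOF. We may assume that $x$ is fertile. By (18), a site $x'$ that is fertile at time $j+1$ satisfies
$$f_{j+1}(x')\le Ch+(1+\eta)m\sum_{a\in E}p(a)f_j(x'-a)\mathbf 1_{\{f_j(x'-a)\ge C_0h\}}.$$
Iterating eight times gives a sum over paths to $x$ through sites with $f\ge C_0h$, with weights $\prod mp(a)$. By Lemma 14, these paths start at free sites. The paths using a step outside $\{0,\pm12\}$ have total weight $O(\eta)$.

Let $U_0,\dots,U_7$ be the sets of sites visited by the remaining paths at times $n-8,\dots,n-1$. By (18), every element of $U_{i+1}$ is within $12$ of every element of $U_i$. So either one of these two sets has at most one element, or both equal the same pair $\{s,s+12\}$. If all eight sets were such a pair, $x$ would be bound. Hence some $U_i$ has at most one element.

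Group the times into four consecutive pairs. Given its endpoint, the two steps through such a pair of sets have total weight at most $\alpha^2$. If one of the two sets has at most one element, the bound improves to
$$m^2\max\{q_0^2+2q_1^2,\ q_0^2+2q_0q_1\}\le\alpha^2(1-q_1^2).$$
The total coefficient is thus at most $\alpha^8(1-q_1^2)+O(\eta)$, which is less than $1$ for small $\eta$. $\square$

PROOF OF THEOREM 4. Let $T=\lceil C_1\log J\rceil$, with $C_1$ large, and put
$$h=(\log T)^2,\qquad w=\lceil(\log\log T)^2\rceil,\qquad t=\lfloor\sqrt T\rfloor.$$
It suffices to show that the event $\{f_{3T}(0)>0\}$ is negligible in $T$. Indeed, let $\pi$ be the supremum of its probability over $\xi_0$. Divide $\mathbb Z$ into intervals of length $T$, and record the intervals visited by an ancestral line at times $3T,6T,\dots$. There are at most $C$ choices at each step. By the Markov property, a finite population has a fertile site at time $3kT$ with probability $O((CT\pi)^k)$, which tends to $0$.

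We may work on the event $\mathcal Q$ that $[-T^2,T^2]\times[0,3T]$ is $h$-quiet, since its complement is negligible. Recall that $f\le mJ^2/4$. So, within distance $T^2/2$ of the origin, Lemmas 14 and 15 show that $h$-walls last at most $T/2$ steps, and that
$$f_n(x)\le Ch\qquad\text{for }h\text{-free }x\text{ and }T/2\le n\le3T.\tag{19}$$
If the origin is fertile at time $3T$, its ancestral line is therefore $h$-free throughout $[T,T+t]$.

Fix $x_0$ with $|x_0|\le100T$. Let $Z_n$ be the set of endpoints, at time $n$, of paths of fertile $h$-free sites from $(x_0,T)$ with steps in $A$. We must show that $\mathcal Q\cap\{Z_{T+t}\neq\emptyset\}$ is negligible. Put $r_n=\max Z_n$. Call $n\in[T,T+t-w]$ *favorable* if $Z_n\ne\emptyset$, the requirements of $\mathcal Q$ hold before time $n$, and $[r_n-100w,r_n+100w]\times[n-w,n-1]$ is $w$-quiet.

We claim that at a favorable time $n$ there is an event, determined by the next $w$ steps and of conditional probability at least $e^{-w^2}$, which on $\mathcal Q$ implies
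$$Z_{n'}\subset(-\infty,r_n)\qquad\text{for all }n'\in[n+w,T+t].\tag{20}$$

Write $r=r_n$. A $w$-free site is $h$-free. Hence (19) and $\lfloor w/8\rfloor-1$ applications of Lemma 15 at level $w$ give $f_n\le Cw$ at all $w$-free sites within $1000$ of $r$. Call these sites *small*. The other fertile sites there lie in $w$-walls present at times $n-1$ and $n$, which we call the *nearby walls*.

We shall prescribe the offspring of the small sites at time $n$. We also require all other points of $[r-2000,r+2000]\times[n,n+w-1]$ to be $w$-quiet, which has probability at least $1/2$, independently. By Lemma 14, any wall there of mass at most $\sqrt J$ is then an $h$-wall by time $n+w-1$. On $\mathcal Q$ it lasts beyond $T+t$, because $C^t\sqrt J=o(J)$. Paths cannot cross its zone, and paths in its core become $h$-bound. So (20) holds if such a wall has a zone meeting $[r-12,r]$, with no site of $Z_{n+1}$ to the right of that zone.

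*Case 1: $[r-12,r]$ meets no zone of a nearby wall.* Let $r$ have exactly $\lceil2C_0w\rceil$ offspring at each site of $r-12+S$, and let the small sites have no further offspring. At time $n+1$, these four sites are the only fertile sites in $[r-262,r+250]$. By the observation after Lemma 14, they grow into a wall, and (20) follows.

To bound the probability, we need a lower bound on $f_n(r)$. As $r$ is fertile and $h$-free, no site within $250$ of it was fertile and $h$-bound at time $n-1$. By (19), $\xi_n\le Ch$ in the competition range of $r$. The two weaker parts of $\lambda$ thus contribute $O(h/J)$ to the competition at $r$, and the first contributes at most $m(K-1)/K$. Hence $f_n(r)\ge m/(2K)$. The prescription has probability at least $e^{-Cw\log w}$, as required.

*Case 2: $[r-12,r]$ meets the zone of a nearby wall $W$.* Choose $W$ with $r$ in its zone if possible; then $r$ is in its core. Let the small sites have no offspring, which has probability at least $e^{-Cw}$. If $r$ lies in no zone, all sites within $50$ of $[r-12,r]$ are sterile at time $n+1$. In either situation, $Z_{n+1}$ has no site to the right of the zone of $W$.

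If $Z_{n+1}=\emptyset$, then (20) is trivial. Otherwise $Z_n$ meets the core of $W$ or has sites on both sides of its zone. Then there cannot have been an $h$-wall in the position of $W$ at all the times $T-1,\dots,n-1$. One step after the last time without one, the core was $h$-free and had mass at most $Ch$, by (19). So the mass of $W$ at time $n$ is at most $hC^t\le\sqrt J$, and (20) follows. This proves the claim.

Now consider the times $n_i=T+2iw$ for $1\le i\le N$, where $N\le T^{1/4}$, and suppose that $Z_{T+t}\ne\emptyset$. The point $r_n$ moves right by at most $50$ per step, and $r_n\ge x_0-50(n-T)$. So its total leftward movement up to time $n_N$ is at most $200Nw$. Hence $r_{n_i}<r_{n_i-w}-1000w$ for at most $N/5$ indices.

For any other index, $n_i$ is favorable on $\mathcal Q$ if the sites within $2000w$ of $r_{n_i-w}$ are $w$-quiet during $[n_i-w,n_i-1]$. This has conditional probability $1-o(1)$. Thus, except with probability $e^{-cN}$, at least $N/2$ of the $n_i$ are favorable. By the claim and comparison with a binomial variable, (20) holds at no fewer than $Ne^{-w^2}/4$ of them, except with further probability $\exp(-cNe^{-w^2})$. Note that $e^{w^2}=T^{o(1)}$.

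Taking $N=\lfloor T^{1/8}\rfloor$, we find that outside a negligible event, $r_n\le x_0+CwT^{1/8}$ throughout $[T,T+t]$. The same argument applies to $\min Z_n$, using the interval $\min Z_n+[0,12]$. So $Z_n$ is confined to an interval of length $CwT^{1/8}$.

Taking $N=\lfloor T^{1/4}\rfloor$, we find that outside a negligible event, (20) holds at more than $T^{1/5}$ of the times $n_i$. Along these times $r_n$ strictly decreases, which is impossible in so short an interval. Hence $\mathcal Q\cap\{Z_{T+t}\ne\emptyset\}$ is negligible. Summing over $x_0$ completes the proof. $\square$
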